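\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainresult}{(Central Result)}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cov}{cov}

\title{Price Blending and Stock Peeling:\\ Sharp Revenue Guarantees for Item Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of the optimum social welfare a seller can collect as revenue by posting one fixed price per good, when buyers with known valuations arrive in sequence and $M$ units of $m$ goods are for sale. For XoS buyers, Anshelevich and Sekar obtained a factor of $O(\log^2 M)$. Using a technique that we call \emph{Price Blending}, we show that the optimal factor is $\ln M+(2+o(1))\sqrt{\ln M}$. Our prices are computed deterministically in polynomial time and work for every arrival order. A variant gives logarithmic revenue and constant welfare approximations at once.

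For subadditive buyers, no polylogarithmic factor was known. Our second technique, \emph{Stock Peeling}, gives $O(\log M\cdot\log\log\log m)$. We also prove that a logarithmic factor is impossible for this class: with unit supply and two buyers in a known order, every pricing can lose a factor of $\Omega(\log m\cdot\log\log\log m/\log\log\log\log m)$.
\end{abstract}

\section{Introduction}
The most familiar way to sell goods is \emph{item pricing}. Each good carries a price that is the same for all customers and does not change, and each customer takes the bundle she likes best from what is still in stock. Limited supply makes such prices hard to choose. An early customer may spend very little and yet remove exactly the goods that would have led a later customer to spend a lot. In this paper we ask how much revenue is lost in this way. We work in the model of Anshelevich and Sekar~\cite{AS}, where the seller knows the valuations but does not control the order of arrival.

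\medskip\noindent\textbf{Known Guarantees for Static Prices~}
Suppose that there are $m$ goods with average supply $k$, and let $M=mk$. Balcan, Blum and Mansour~\cite{BBM} showed that a single random price earns a $2^{-O(\sqrt{\log M\log\log M})}$ fraction of the optimum welfare from subadditive buyers, and that a logarithmic loss is unavoidable. For the smaller class of XoS buyers, the item halving algorithm of~\cite{AS} loses only $O(\log^2 M)$. It runs in polynomial time when the order is random or comes from a polynomial-size list, and in exponential time when all orders are possible. We know of no later improvement in this model. This leaves the correct factor for XoS buyers open, as well as the question, raised in~\cite{AS}, of a polylogarithmic factor for subadditive buyers.

\medskip\noindent\textbf{Welfare as a Benchmark for Revenue~}
Like these papers, we compare revenue with the optimum welfare $SW(OPT)$. Our upper bounds therefore hold against the revenue of every individually rational mechanism. Our lower bounds concern the same benchmark and do not depend on computational assumptions.

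\subsection{Summary of Contributions}
Table~\ref{tab} lists our results.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Buyers} & \textbf{Previous Factor} & \textbf{Our Factor} & \textbf{Our Lower Bound} ($M=m$)\\
\hline
XoS & $O(\log^2M)$~\cite{AS} & $\ln M+(2+o(1))\sqrt{\ln M}$ & $\ln m+(2-o(1))\sqrt{\ln m}$\\
\hline
Subadditive & $2^{O(\sqrt{\log M\log\log M})}$~\cite{BBM} & $O(\log M\cdot\log\log\log m)$ & $\Omega\big(\log m\cdot\frac{\log\log\log m}{\log\log\log\log m}\big)$\\
\hline
\end{tabular}
\caption{Ratio of the optimum welfare to the revenue of static item prices.}
\label{tab}
\end{table}

\subsubsection*{Price Blending: The Optimal Factor for XoS Buyers}
\begin{mainresult}
For XoS buyers, we can compute in polynomial time item prices whose revenue, under every arrival order, is within a factor
$\ln M+2\sqrt{\ln M}+O((\ln M)^{1/4})$
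of the optimum welfare. Neither of the first two terms can be improved.
\end{mainresult}

\noindent\emph{Further features:} The algorithm is deterministic, allows arbitrary tie-breaking, and never withholds supply. With other parameters, it gives an $O(\log M)$-approximation for revenue together with a constant approximation for welfare. The corresponding result of~\cite{AS} gives either log-squared revenue with constant welfare, or logarithmic factors for both, depending on the instance.

\subsubsection*{Stock Peeling and Its Limits: Subadditive Buyers}
For subadditive buyers, we show that some pricing achieves the factor $O(\log M\cdot\log\log\log m)$ under all orders. It can be computed in polynomial time in the two arrival models for which~\cite{AS} is efficient. It is natural to conjecture that the answer is again $O(\log M)$. We disprove this in Section~\ref{sec:lower}. For unit supply, our two bounds differ by a factor of $O(\log\log\log\log m)$.

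\subsection{Related Work}
Logarithmic revenue guarantees for item pricing go back to Guruswami et al.~\cite{GHK}. When valuations are unknown, Chakraborty, Huang and Khanna~\cite{CHK} obtain $O(\log^2m)$ for subadditive buyers by changing prices between arrivals. Chawla et al.~\cite{CCD} approximate an ex ante revenue benchmark for subadditive buyers using prices that depend on the buyer. Neither result gives one fixed price per good.

For welfare, Feldman, Gravin and Lucier~\cite{FGL} obtain a constant factor with static prices for XoS buyers, and D\"utting, Kesselheim and Lucier~\cite{DKL} obtain $O(\log\log m)$ for subadditive buyers. A recent result, which we know only through its description in~\cite{SS} (reference~3 there), improves the latter to $O(\log\log\log m)$ and rules out a constant factor even for two buyers. The appearance of a triple logarithm is thus not our discovery, and Claim~\ref{clm:scales} may overlap with that work. That result concerns expected welfare in the Bayesian model, and we do not use it.

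Our techniques draw on several earlier ideas. Price blending adds the prices of~\cite{FGL} to dual prices of a configuration LP with reduced supply. Such dual prices were used for revenue in~\cite{CS,EFS}, where the seller chooses the allocation. Stock peeling charges lost utility to revenue while prices are scaled, as in~\cite{BBM,CTT} and the charging properties of~\cite{AS}. The step that turns an aggregate bound into a bound for each good is standard multiplicative weights~\cite{AHK}, and a step with a similar purpose appears in~\cite{CCD}. The idea of repeatedly squaring the fractional supply is from~\cite{DKL}. Finally, the labels in our lower bound are inspired by digraphs of large girth in which every small set is dominated, whose existence was proved by Anbalagan et al.~\cite{AHL}.

\section{Model and Preliminaries}\label{sec:model}
There are $N$ buyers and a set $\I$ of $m$ goods. Good $i$ has $k_i\ge1$ copies, and $M=\sum_ik_i\ge2$. Buyer $j$ has a monotone valuation $v_j:2^\I\to\mathbb R_{\ge0}$ with $v_j(\emptyset)=0$. A buyer takes at most one copy of each good, so copies beyond the $N$th never matter and we may treat $M$ as polynomial. We assume $v_{\max}:=\max_{i,j}v_j(\{i\})>0$.

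A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{XoS} if it is a maximum of nonnegative additive functions, called clauses. As in~\cite{AS}, we have value and demand oracles, and for XoS buyers an oracle returning a clause $a_{j,S}$ of $v_j$ with $a_{j,S}(S)=v_j(S)$.

We write $p(S)=\sum_{i\in S}p_i$, $\overline T=\I\setminus T$ and $H_n=\sum_{s\le n}1/s$. The logarithm $\log$ is binary, and iterated logarithms in asymptotic bounds are taken to be at least $1$.

\subsection{Pricing Mechanisms}
In the \emph{sequential mechanism}, the seller posts a price $p_i\ge0$ and offers $q_i\le k_i$ copies of each good. We call $(\vec p,\vec q)$ a \emph{pricing} and omit $\vec q$ when $\vec q=\vec k$. The buyers then arrive one by one, and each buys a set $S$ of available goods that maximizes $v_j(S)-p(S)$. An \emph{outcome} is the result of this process for some order and some way of breaking ties. Its welfare $SW$ is the sum of its revenue $Rev$ and the buyers' total utility $Surp$. With unit supply, withholding a good is the same as pricing it at $\infty$.

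The following version of a standard example~\cite{BBM,GHK} shows that a logarithm is lost for every supply vector. The routine proofs for this section are in Appendix~\ref{app:model}.

\begin{claim}\label{clm:harmonic}
For every $\vec k$, there are unit-demand buyers and an arrival order for which every pricing has revenue at most $SW(OPT)/H_M$.
\end{claim}

\subsection{Fractional Welfare with Reduced Supply}
For $\vec z\in[0,1]^\I$, let $F(\vec z)$ be the value of the configuration LP
\[
\max\sum_{j,S}x_{j,S}v_j(S)\quad\text{s.t.}\quad
\sum_Sx_{j,S}\le1\ \ \forall j,\qquad
\sum_j\sum_{S\ni i}x_{j,S}\le z_ik_i\ \ \forall i,\qquad x\ge0 .
\]
Demand queries separate its dual. Hence an optimal dual solution, and an optimal primal solution of polynomial support, can be found in polynomial time (see~\cite{DNS}). Our upper bounds are proved against $W:=F(\one)\ge SW(OPT)$.

For $A\subseteq\I$, let $\vec z^{\,A}$ agree with $\vec z$ on $A$ and be zero elsewhere, and define
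\[
u(\vec p,A)=\sum_j\max_{S\subseteq A}\big(v_j(S)-p(S)\big).
\]

\begin{claim}\label{clm:lp}
The function $F$ is nondecreasing and concave, and $F(\vec0)=0$. Moreover:
\begin{enumerate}
\item[(i)] $F(\vec z^{\,A})\le u(\vec p,A)+\sum_iz_ik_ip_i$ for all $\vec p\ge0$. Equality holds when $A=\I$ and $\vec p$ consists of optimal dual prices for $F(\vec z)$.
\item[(ii)] For subadditive buyers, $F(\vec z)\le F(\vec z^{\,A})+F(\vec z^{\,\overline A})$ and $F(\vec z)\le v_{\max}\sum_iz_ik_i$.
\end{enumerate}
\end{claim}

\section{Revenue Maximization via Price Blending for XoS Buyers}\label{sec:xos}
\subsubsection*{Challenges and Techniques}
Revenue can be low for two reasons. Buyers may obtain nearly all of the welfare from a few cheap items, or the sale of a few cheap items may destroy the value of the rest. Dual prices for a market with reduced supply guard against the first problem, because they bound the value of any bundle in terms of its price. Prices based on each good's contribution to welfare guard against the second. A scaled sum of the two keeps both properties. Its revenue can be bounded from the LP alone, so we never have to simulate an arrival order.

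\subsection{Price Blending Framework}
\textbf{Notation~} For a scalar $z\in(0,1]$, let $f(z)=F(z\one)$. Fix an optimal solution $x$ and optimal dual prices $\vec y(z)$ for this LP, and put
\[
b_i(z)=\frac1{k_i}\sum_j\sum_{S\ni i}x_{j,S}\,a_{j,S}(i),\qquad Y(z)=\sum_ik_iy_i(z).
\]
Then $\sum_ik_ib_i(z)=f(z)$. By Claim~\ref{clm:lp}(i), for all $z'$,
\begin{equation}\label{eq:tangent}
u(\vec y(z),\I)=f(z)-zY(z),\qquad f(z')\le f(z)+(z'-z)Y(z).
\end{equation}

\begin{definition}
For $z,r\in(0,1]$ and $\kappa>0$, the prices $\mathrm{Blend}(z,r,\kappa)$ and their \emph{certificate} are
\[
\vec p=\frac{\vec b(z)+\vec y(r)}{1+\kappa},\qquad
C(z,r,\kappa)=\frac1\kappa\left(f(z)-f(r)+rY(r)-z\,\frac{f(z)+Y(r)}{1+\kappa}\right).
\]
\end{definition}

When $r=z$, the definition rearranges to
\begin{equation}\label{eq:slope}
Y(z)=\frac{1+\kappa}{z}\,C(z,z,\kappa)+\frac{f(z)}{\kappa}.
\end{equation}

\begin{figure}[ht]
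\begin{framed}
Let $\lambda=\lceil\sqrt{\ln M}\,\rceil$, $n=\lceil M/\lambda\rceil$ and $r=n/M$. Among the following candidates, return one with the largest certificate.
\begin{enumerate}
\item The price $v_{\max}/2$ on every good, with certificate $v_{\max}/2$.
\item $\mathrm{Blend}(s/M,s/M,\kappa_s)$ for $s=1,\dots,n$, where $\kappa_s$ is an integer power of two in $\big[\lambda\sqrt{s/M},\,2\lambda\sqrt{s/M}\,\big]$.
\item $\mathrm{Blend}(1,r,\lambda)$.
\end{enumerate}
\end{framed}
\caption{Price Blending Algorithm}\label{fig:blend}
\end{figure}

\begin{theorem}\label{thm:xos}
For XoS buyers, the algorithm in Figure~\ref{fig:blend} runs in polynomial time, and every outcome of its prices satisfies
\[
SW(OPT)\le\Big(\ln M+2\sqrt{\ln M}+O\big((\ln M)^{1/4}\big)\Big)\,Rev .
\]
\end{theorem}

\subsubsection*{Proof of Theorem~\ref{thm:xos}}
We first show that each candidate earns its certificate. We then use~\eqref{eq:slope} to bound the growth of $f$ in terms of the largest certificate.

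\begin{claim}\label{clm:blend}
Every outcome of $\mathrm{Blend}(z,r,\kappa)$ has revenue at least $C(z,r,\kappa)$.
\end{claim}
\begin{proof}
Write $\vec b=\vec b(z)$ and $\vec y=\vec y(r)$. Suppose that $t_i$ copies of good $i$ are sold, and let $T$ be the set of goods that sell out. For any $S$, buyer $j$ could have bought $S\setminus T$. Her utility is therefore at least $\sum_{i\in S\setminus T}(a_{j,S}(i)-p_i)$, and it is also nonnegative. Weighting these bounds by the optimal solution for $f(z)$ gives
\begin{equation}\label{eq:surp}
Surp\ \ge\ \sum_{i\notin T}k_i(b_i-zp_i)\ \ge\ f(z)-\sum_ib_it_i-z\,\frac{f(z)+Y(r)}{1+\kappa}.
\end{equation}
Evaluating the purchased bundles at the prices $\vec y$ gives an upper bound:
\[
Surp\le u(\vec y,\I)+\sum_iy_it_i-Rev=f(r)-rY(r)+\sum_iy_it_i-Rev .
\]
Since $\sum_i(b_i+y_i)t_i=(1+\kappa)Rev$, the two bounds imply $\kappa\,Rev\ge\kappa\,C(z,r,\kappa)$.
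\end{proof}

The first candidate also earns its certificate. Indeed, if nothing has been sold when the buyer attaining $v_{\max}$ arrives, then she buys something.

\subsubsection*{Completing the Proof}
Let $R$ be the largest certificate, $L=\ln M$ and $B=2\lambda R+W/\lambda$. By~\eqref{eq:slope} and the choice of $\kappa_s$,
\begin{equation}\label{eq:Ys}
Y(s/M)\le RM/s+B\sqrt{M/s}\qquad(1\le s\le n).
\end{equation}
Claim~\ref{clm:lp}(ii) gives $f(1/M)\le v_{\max}\le2R$. So by~\eqref{eq:tangent},
\[
f(r)\le2R+\sum_{s=1}^{n-1}\Big(\frac Rs+\frac B{\sqrt{sM}}\Big)\le(L+3)R+2B\sqrt r .
\]
We have $1/\lambda\le r\le2/\lambda$, so~\eqref{eq:Ys} also gives $Y(r)\le\lambda R+B\sqrt\lambda$. Now $C(1,r,\lambda)\le R$ implies
\[
W\le f(r)+\lambda R+\frac{W+Y(r)}{\lambda}\le(L+\lambda+4)R+\frac W\lambda+\frac{4B}{\sqrt\lambda}.
\]
Substituting for $B$, we obtain
\[
W\big(1-\lambda^{-1}-4\lambda^{-3/2}\big)\le\big(L+\lambda+8\sqrt\lambda+4\big)R .
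\]
For $\lambda\ge4$, this yields $W/R\le L+2\sqrt L+O(L^{1/4})$. For $\lambda\le3$, the number $M$ is bounded and $W\le Mv_{\max}\le2MR$ suffices. The algorithm solves at most $M$ linear programs, so it runs in polynomial time. \hfill$\qed$

\subsection{Tightness and Bicriteria Approximations}
Claim~\ref{clm:harmonic} shows that the leading term of Theorem~\ref{thm:xos} is optimal. The second term is optimal too, even with two buyers.

\begin{theorem}\label{thm:xoslower}
For all large $m$, there is a unit-supply market with two XoS buyers in which, for every pricing, one of the two orders gives
\[
SW(OPT)\ge\big(\ln m+2\sqrt{\ln m}-O(\ln\ln m)\big)\,Rev,
\]
however ties are broken.
\end{theorem}

By giving up a constant factor in revenue, we can also secure a constant fraction of the welfare. Both theorems are proved in Appendix~\ref{app:xos}.

\begin{theorem}\label{thm:bicriteria}
For XoS buyers, we can compute in polynomial time prices for which every outcome has $Rev\ge SW(OPT)/(12H_M)$ and $SW\ge SW(OPT)/24$.
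\end{theorem}

\section{Revenue Maximization via Stock Peeling for Subadditive Buyers}\label{sec:sub}
\begin{theorem}\label{thm:sub}
For subadditive buyers, there is a pricing $(\vec p,\vec q)$ all of whose outcomes satisfy
\[
SW(OPT)\le O(\log M\cdot\log\log\log m)\,Rev .
\]
If buyers break ties as their demand oracles do, then a pricing with this guarantee for all orders in a given set $\Pi$ can be computed in time polynomial in the input size and $|\Pi|$.
\end{theorem}

\subsubsection*{Challenges and Techniques}
Inequality~\eqref{eq:surp} fails for subadditive buyers, since losing one good can halve the value of a bundle. We turn to simulation instead. We start with very high prices and halve them repeatedly. Whenever the revenue is low, we delete the copies that were just sold. If the revenue is low throughout, we have found a cheap set of goods whose removal leaves the buyers with little utility. We then show that such a set cannot exist for every price vector.

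\subsection{Stock Peeling Framework}
\textbf{Notation~} Let $d\ge0$ be the least integer with $2^{2^{2^d}}\ge2m$, and set
\[
\Psi=\frac W{4d+5},\qquad\epsilon=\frac\Psi{2M},\qquad\gamma=\Big\lceil\log\frac W\epsilon\Big\rceil,\qquad R=\frac\Psi{2\gamma+8},\qquad\zeta=\frac1{2m}.
\]
Then $W/R=O(\log M\cdot\log\log\log m)$, and our goal is revenue $R$.

To \emph{test} a pricing, we run the mechanism for each order in $\Pi$; for the existence statement, we examine all outcomes. If the revenue is always at least $R$, the entire algorithm \emph{halts} and outputs this pricing. Otherwise the test returns an outcome with revenue below $R$. It suffices to show that the algorithm halts. It uses the two functions in Figure~\ref{fig:peel}.

\begin{figure}[ht]
\begin{framed}
\textbf{Function} $\mathrm{Peel}(\vec p)$, where $p_i\ge\epsilon$ for all $i$:
\begin{enumerate}
\item Set $\vec q=\vec k$.
\item For $s=\gamma-1$ down to $0$: test $(2^s\vec p,\vec q)$, and subtract from $\vec q$ the copies sold in the returned outcome.
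\item Return $T=\{i:q_i=0\}$.
\end{enumerate}
\textbf{Function} $\mathrm{Spread}(\vec z)$, where $\zeta\le z_i\le1$ for all $i$:
\begin{enumerate}
\item Set $w_i=1$ for all $i$. Repeat steps 2 and 3 for $n=\lceil4\zeta^{-1}\log(2m)\rceil$ rounds.
\item Set $p_i=\epsilon+4Rw_i/(z_ik_i\sum_lw_l)$ and $T=\mathrm{Peel}(\vec p)$.
\item Multiply $w_i$ by $1+\zeta/z_i$ for each $i\in T$.
\item Return the list $\mathcal T$ of the $n$ sets $T$.
\end{enumerate}
\end{framed}
\caption{Functions Peel and Spread}\label{fig:peel}
\end{figure}

\subsubsection*{Claims for General Valuations}
\begin{claim}\label{clm:peel}
If $\mathrm{Peel}(\vec p)$ returns $T$, then $u(\vec p,\overline T)\le\gamma R$ and $\sum_{i\in T}k_ip_i\le2R$.
\end{claim}
\begin{proof}
Let $A_s$ be the set of goods with positive stock after stage $s$, and let $A_\gamma=\I$. In stage $s$, the goods of $A_s$ are available to everybody, and each buyer $j$ buys some $S_j\subseteq A_{s+1}$. Hence
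\[
u(2^s\vec p,A_s)\le\sum_j\big(v_j(S_j)-2^{s+1}p(S_j)\big)+\sum_j2^sp(S_j)\le u(2^{s+1}\vec p,A_{s+1})+R .
\]
Since $2^\gamma p_i\ge W$ for all $i$, we have $u(2^\gamma\vec p,\I)=0$, and the first bound follows by summing. For the second, every copy of a good in $T$ is sold in some stage, and the copies sold in stage $s$ cost at most $2^{-s}R$ at the prices $\vec p$.
\end{proof}

\begin{claim}\label{clm:spread}
Suppose that $\mathrm{Spread}(\vec z)$ returns $\mathcal T$. Then $F(\vec z^{\,\overline T})\le\Psi$ for every $T\in\mathcal T$, and a uniformly random entry of $\mathcal T$ contains good $i$ with probability at most $z_i$.
\end{claim}
\begin{proof}
Claims~\ref{clm:lp}(i) and~\ref{clm:peel} give $F(\vec z^{\,\overline T})\le\gamma R+\epsilon M+4R=\Psi$. Claim~\ref{clm:peel} also gives $\sum_{i\in T}w_i/z_i\le\frac12\sum_lw_l$, so each round multiplies the total weight by at most $1+\zeta/2$. Suppose that $i$ lies in $n_i$ of the sets. Since $1+a\ge2^a$ on $[0,1]$, at the end
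\[
2^{n_i\zeta/z_i}\le w_i\le me^{n\zeta/2}.
\]
Thus $n_i/(nz_i)\le\frac14+\frac1{2\ln2}<1$.
\end{proof}

\subsubsection*{A Binary Search over Supply Levels}
Let $\rho_s=\max\{2^{-2^s},\zeta\}$ for integers $s\ge0$, so that $\rho_0=\frac12$, $\rho_{2^d}=\zeta$ and $\rho_s^2\le\rho_{s+1}$. A vector $\sigma\in\mathbb Z_{\ge0}^\I$ assigns a level to each good. Define
\[
\vec\rho(\sigma)=(\rho_{\sigma_i})_{i\in\I},\qquad G(\sigma)=F(\vec\rho(\sigma)),\qquad\Delta_h(\sigma)=G(\sigma)-G(\sigma+h\one).
\]
Part (ii) below is the squaring argument of~\cite{DKL}. Applying it to each level in turn would lose $2^d\Psi$. Part (iii) lets different goods sit at different levels, and halves the number of levels at a cost of $2\Psi$.

\begin{claim}\label{clm:scales}
For subadditive buyers, the following hold.
\begin{enumerate}
\item[(i)] If $\mathrm{Spread}(\zeta\one)$ returns, then $G(2^d\one)\le\Psi$.
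\item[(ii)] If $\mathrm{Spread}(\vec\rho(\sigma))$ returns, then $\Delta_1(\sigma)\le\Psi$.
\item[(iii)] If $\mathrm{Spread}(\vec\rho(\sigma+h\one))$ returns $\mathcal T$, then $\Delta_{2h}(\sigma)\le\Delta_h(\sigma+h\one_T)+2\Psi$ for some $T\in\mathcal T$.
\end{enumerate}
\end{claim}
\begin{proof}
In each part, let $\vec z$ be the argument of Spread, and let $T,T'$ be independent uniform entries of the returned list. We use Claims~\ref{clm:lp} and~\ref{clm:spread} throughout.

(i) Since $\E|T|\le\frac12$, some entry is empty. Hence $F(\vec z)\le\Psi$.

(ii) We have $F(\vec z)\le\Psi+\E F(\vec z^{\,T})$. The mean of $\vec z^{\,T}$ is at most $(z_i^2)_i\le\vec\rho(\sigma+\one)$, so concavity bounds the last term by $G(\sigma+\one)$.

(iii) Let $\vec x=\vec\rho(\sigma)$. Then
\[
G(\sigma)\le F\big(\vec x^{\,T\setminus T'}\big)+F\big(\vec x^{\,\overline T\cup T'}\big).
\]
For fixed $T'$, the mean of the first argument is at most $\vec z^{\,\overline{T'}}$. For fixed $T$, the mean of the second is at most $\vec\rho(\sigma+h\one_T)$. By concavity,
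\[
G(\sigma)\le\Psi+\E\,G(\sigma+h\one_T).
\]
Next, $\vec\rho(\sigma+h\one_T+h\one)$ equals $\vec z$ on $\overline T$ and $\vec\rho(\sigma+2h\one)$ on $T$. So for every $T$,
\[
G(\sigma+h\one_T+h\one)\le\Psi+G(\sigma+2h\one).
\]
The last two inequalities give $\Delta_{2h}(\sigma)\le\E\,\Delta_h(\sigma+h\one_T)+2\Psi$.
\end{proof}

\subsection{Applying the Framework}
\subsubsection{Adversarial Orders}
\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The algorithm calls $\mathrm{Spread}(\zeta\one)$ and sets $\sigma=\vec0$. For $h=2^{d-1},\dots,2,1$, it calls $\mathrm{Spread}(\vec\rho(\sigma+h\one))$, picks the returned set $T$ that maximizes $\Delta_h(\sigma+h\one_T)$, and replaces $\sigma$ by $\sigma+h\one_T$. Finally it calls $\mathrm{Spread}(\vec\rho(\sigma))$. This takes at most $\tau=(d+2)n\gamma$ tests and polynomially many evaluations of $F$.

If no test halts, then concavity and Claim~\ref{clm:scales} give
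\[
W/2\le G(\vec0)=\Delta_{2^d}(\vec0)+G(2^d\one)\le(2d+1)\Psi+\Psi .
\]
This contradicts $W=(4d+5)\Psi$. So the algorithm outputs a pricing with revenue at least $R$.
\end{proof}

\subsubsection{Random Orders}
\begin{theorem}
Suppose that buyers are subadditive and break ties as their demand oracles do, and that we can sample from the distribution of arrival orders. In time polynomial in the input size and $\log(1/\delta)$, we can compute a pricing that, with probability at least $1-\delta$, has expected revenue at least $SW(OPT)/O(\log M\cdot\log\log\log m)$.
\end{theorem}
\begin{proof}
Let each test use $\lceil\log(\tau/\delta)\rceil$ fresh sample orders. The proof above only requires that a failed test return some outcome with revenue below $R$, so the algorithm still halts. By Markov's inequality, a pricing with expected revenue below $R/2$ passes its test with probability at most $\delta/\tau$. A union bound completes the proof.
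\end{proof}

\section{A Superlogarithmic Lower Bound for Subadditive Buyers}\label{sec:lower}
\begin{theorem}\label{thm:lower}
For all large $m$, there is a unit-supply market with two subadditive buyers such that, when buyer~1 arrives first, every outcome of every pricing satisfies
\[
SW(OPT)\ge\Omega\Big(\log m\cdot\frac{\log\log\log m}{\log\log\log\log m}\Big)\,Rev .
\]
\end{theorem}
Since the order is fixed, the bound also applies to randomized pricings.

\subsubsection*{Challenges and Techniques}
Buyer~1 has very little value and serves only as an obstacle. Call a set \emph{protected} if the seller can keep her away from it while leaving it affordable for buyer~2. We design buyer~1 so that $K$ protected sets cannot cover the goods. Buyer~2 then has value $K$ for all the goods, but behaves on every protected set like the harmonic buyer of~\cite{BBM}, with value at most $1$.

The difficulty is that the seller knows buyer~1 exactly and can steer her with discounts. We place the goods at the leaves of a tree. Given $K$ pricings, we walk down the tree, and each step raises the density of what buyer~1 has bought under one of them. Densities are at most $1$, so this cannot continue for long unless steps undo each other. To limit this, buyer~1 attaches labels to her purchases. The labels define an order in which a step can only be undone by a lower one.

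\subsection{The Construction}
\textbf{Notation~} The symbols below are local to this section. Let
\begin{gather*}
K=\Big\lfloor\frac{\log\log\log m}{5\log\log\log\log m}\Big\rfloor,\qquad J=2(K^2+1)^K,\qquad\epsilon=\frac1{\lceil\log m\rceil},\\
Q_t=\epsilon^{-(J+1)2^t},\qquad Q=Q_J,\qquad\Gamma=4J^2Q^2/\epsilon^3,\qquad Z=J^5,\qquad\Lambda=\Gamma^Z+1 .
\end{gather*}
For large $m$ we have $J\le\sqrt{\log\log m}$, and so $\log\Lambda=(\log m)^{o(1)}$. Let $n$ be the largest multiple of $Q$ with $n^J\le m$. Then $\Lambda=n^{o(1)}$ and $m_0:=n^J=m^{1-o(1)}$.

We use $m_0$ goods, which are the leaves of an $n$-ary tree of depth $J$. The remaining goods are worthless to both buyers and are ignored. We identify a node with the set of leaves below it, and write $\den(A,X)=|A\cap X|/|X|$.

\paragraph{Labels and Slices}
Elements of $[\Lambda]$ are called \emph{tags}. The \emph{weight} of a function $\beta:[\Lambda]\to\{0,\dots,Z\}$ is
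\[
\|\beta\|=\sum_{a:\,\beta(a)>0}\Gamma^{\beta(a)-Z}.
\]
A \emph{label} is such a function of weight at most $2J$.

\begin{lemma}\label{lem:partitions}
For each $t<J$, we can assign to every label a partition of $[n]$ into $Q_t$ equal parts with the following property. For every $\phi:[n]\to[0,1]$, at most $2Q/\epsilon^2$ labels have a part on which the mean of $\phi$ is more than $\epsilon$ below its overall mean.
\end{lemma}
\begin{proof}
Choose the partitions independently and uniformly. By Hoeffding's inequality for sampling without replacement, two given parts of different labels share more than $(1+\epsilon^2/2)n/Q_t^2$ elements with probability at most $\exp(-n\epsilon^4/(2Q^3))$. There are at most $((Z+1)^\Lambda Q)^2=\exp(n^{o(1)})$ such pairs, so for some choice this never happens.

Suppose that $P_1,\dots,P_r$ are parts of distinct labels on which $\phi$ has a low mean. Let $\chi_l=Q_t\one_{P_l}-1$, and take inner products under the uniform distribution. Then $\langle\phi,\chi_l\rangle<-\epsilon$, $\langle\chi_l,\chi_l\rangle\le Q$, and $\langle\chi_l,\chi_{l'}\rangle\le\epsilon^2/2$ for $l\ne l'$. Cauchy--Schwarz applied to $\phi$ and $\sum_l\chi_l$ gives $r^2\epsilon^2\le rQ+r^2\epsilon^2/2$. Hence $r\le2Q/\epsilon^2$.
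\end{proof}

Applying these partitions to the children of a node $x$ at depth $t$, each label $\beta$ cuts $x$ into $Q_t$ equal \emph{$\beta$-slices}. We say that $\beta$ \emph{harms} a set $A$ at $x$ if some $\beta$-slice $P$ of $x$ has $\den(A,P)<\den(A,x)-\epsilon$. By Lemma~\ref{lem:partitions}, at most $2Q/\epsilon^2$ labels harm a given set at a given node.

For a node $x$ at depth $t$, a set $A\subseteq x$ and a tag $a$, the \emph{exposure} $e_{x,A}(a)$ is the largest $\ell\ge1$ with the following property. For some depth $t'$ with $t<t'<J$, at least an $\epsilon/Q$ fraction of the depth-$t'$ nodes below $x$ have a label $\beta$ that harms $A$ there and satisfies $\beta(a)\ge\ell$. If there is no such $\ell$, the exposure is $0$.

\begin{definition}
A \emph{plan} assigns to each internal node $x$, say at depth $t$, a set $A_x\subseteq x$, a label $\beta_x$, a tag $a_x$ and a $\beta_x$-slice $P_x$ of $x$, such that:
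\begin{enumerate}
\item[(P1)] $\|\beta_x\|\le2(t+1)$, and $\beta_x$ is pointwise at least the label of the parent of $x$ (taken to be zero for the root);
\item[(P2)] $\beta_x(a)\ge e_{x,A_x}(a)-1$ for every tag $a$;
\item[(P3)] $\beta_x(a_x)=Z$ and $e_{x,A_x}(a_x)=0$.
\end{enumerate}
Node $x$ earns $\epsilon^{t+1}n^{-t}\den(A_x,P_x)$, and the \emph{reward} of the plan is the total over all internal nodes. A set $D$ \emph{supports} the plan if $A_x\cap P_x\subseteq D$ for every $x$.
\end{definition}

\begin{lemma}\label{lem:extend}
For any internal node $x$ at depth $t$, any $A_x\subseteq x$, and any parent label of weight at most $2t$, there are $\beta_x$ and $a_x$ satisfying (P1)--(P3).
\end{lemma}
\begin{proof}
Write $e=e_{x,A_x}$. At each node, the labels that harm $A_x$ have total weight at most $4JQ/\epsilon^2$. Average this total over the nodes below $x$ at each depth, and sum over the depths. A tag $a$ with $e(a)>0$ contributes at least $(\epsilon/Q)\Gamma^{e(a)-Z}$ to the sum. Hence $\|e\|\le4J^2Q^2/\epsilon^3=\Gamma$.

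It follows that $e$ is positive on at most $\Gamma^Z<\Lambda$ tags, so we can choose $a_x$ with $e(a_x)=0$. Let $\beta_x$ be the pointwise maximum of the parent label, $\max\{e-1,0\}$ and $Z\one_{\{a_x\}}$. Its weight is at most $2t+\|e\|/\Gamma+1\le2(t+1)$.
\end{proof}

\paragraph{The First Buyer}
Let $g(D)$ be the largest reward of a plan supported by $D$. Such a plan exists by Lemma~\ref{lem:extend}, with every $A_x$ empty. The function $g$ is monotone, $g(\emptyset)=0$, and $g\le\sum_t\epsilon^{t+1}\le2\epsilon$. Define $v_1(\emptyset)=0$ and
\[
v_1(D)=2\epsilon+g(D)\qquad(D\ne\emptyset).
\]
All nonempty sets have values in $[2\epsilon,4\epsilon]$, so $v_1$ is subadditive.

\begin{definition}
A set $S$ is \emph{protected} if there are prices $\vec p$, possibly infinite, and a utility-maximizing bundle $D$ of buyer~1 at $\vec p$, such that $S\cap D=\emptyset$ and $p(S)\le K$.
\end{definition}

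\begin{theorem}\label{thm:cover}
Any $K$ protected sets leave more than $K\sqrt{m_0}$ goods uncovered.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:cover}}
We first show that, at each node, the slice in buyer~1's plan is nearly as dense as her bundle and the protected set together. We then define a random walk through such slices, order its steps, and count them.

\begin{claim}\label{clm:gain}
Let $S$ be protected by way of $\vec p$ and $D$, and fix a plan of reward $g(D)$ supported by $D$. For every node $x$ at depth $t<J$,
\[
\den(A_x,P_x)\ge\den(D,x)+\den(S,x)-2\epsilon-\frac{n^t\,p(S\cap x)}{\epsilon^{t+1}Q_t}.
\]
\end{claim}
\begin{proof}
Change the plan by using the set $A=(D\cup S)\cap x$ at $x$ and the empty set at every internal node strictly below $x$. Choose labels and tags for these nodes from the top down by Lemma~\ref{lem:extend}. Let $P$ be any slice of $x$ for its new label, and choose the slices below $x$ arbitrarily. The new plan is supported by $D\cup(S\cap P)$, and the nodes below $x$ lose at most $2\epsilon^{t+2}n^{-t}$ in total. Buyer~1 does not gain by adding $S\cap P$ to $D$, so
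\[
\epsilon^{t+1}n^{-t}\big(\den(A,P)-\den(A_x,P_x)-2\epsilon\big)\le p(S\cap P).
\]
Now average over the $Q_t$ choices of $P$, and use that $D$ and $S$ are disjoint.
\end{proof}

\subsubsection*{The Walk}
Suppose for a contradiction that protected sets $S^1,\dots,S^K$ leave a set $U$ with $|U|\le K\sqrt{m_0}$ uncovered. We call the indices $c\in[K]$ \emph{colors}. For each color, fix prices $\vec p^{\,c}$, a bundle $D^c$ and a plan as in Claim~\ref{clm:gain}. Let $\beta^c_x$ denote the label of this plan at $x$.

Start at the root $x_0$. In step $t=0,\dots,J-1$, let $c_t$ be the first color that maximizes $\den(S^c,x_t)$. Let $A_t,\beta_t,a_t,P_t$ be the entries of that color's plan at $x_t$, and move to a uniformly random child $x_{t+1}$ in $P_t$.

A given node at depth $t$ is visited with probability at most
\[
n^{-t}\prod_{s<t}Q_s=n^{-t}Q_t\,\epsilon^{J+1}.
\]
So for each color, the last term in Claim~\ref{clm:gain} has expectation at most $K\epsilon$ at $x=x_t$. Likewise $\E\den(U,x_t)\le Q|U|/m_0\le\epsilon$. Since $\den(S^{c_t},x_t)\ge1/K-\den(U,x_t)$, we conclude that
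\begin{equation}\label{eq:gain}
\den(A_t,P_t)\ge\den(D^{c_t},x_t)+1/K-\xi_t,
\end{equation}
where $\xi_t\ge0$ is a function of $x_t$ with $\E\xi_t\le(K^2+3)\epsilon$.

\subsubsection*{Ordering the Steps}
Draw $\theta_0,\dots,\theta_{J-1}$ uniformly from $\{1,\dots,Z\}$, independently of each other and of the walk. Define the \emph{rank} of color $c$ at time $t<J$ and the \emph{position} of step $t$ by
\[
r_t(c)=\sum_{l=0}^t2^{-l}\,\one\big[\beta^c_{x_t}(a_l)\ge\theta_l\big],\qquad
\pos(t)=\big|\{c:r_t(c)<r_t(c_t)\}\big|.
\]
By (P1), each color's rank is nondecreasing in $t$. Positions lie in $\{0,\dots,K-1\}$. Call step $t$ \emph{exceptional} if, for some $s<t$, the label $\beta_t$ harms $A_s$ at $x_t$ although $\pos(t)\ge\pos(s)$.

\begin{claim}\label{clm:order}
Each step is exceptional with probability at most $J^2(\epsilon+1/Z)$.
\end{claim}
\begin{proof}
Fix $s<t$ and condition on $x_s$. This determines $A_s$, $\beta_s$, the tags $a_0,\dots,a_s$, and $e=e_{x_s,A_s}$. For each $l\le s$, consider two bad events.

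The first is that some label $\beta$ with $\beta(a_l)>e(a_l)$ harms $A_s$ at $x_t$. By the definition of exposure, this holds for less than an $\epsilon/Q$ fraction of the depth-$t$ nodes below $x_s$. The conditional law of $x_t$ is at most $Q$ times the uniform law on these nodes, so the event has probability at most $\epsilon$. The second bad event is that $\theta_l=\beta_s(a_l)+1$, which has probability at most $1/Z$.

Suppose that no bad event occurs and that $\beta_t$ harms $A_s$ at $x_t$. For $l<s$, (P2) gives $\beta_t(a_l)\le e(a_l)\le\beta_s(a_l)+1$. So $\beta_t(a_l)\ge\theta_l$ implies $\beta_s(a_l)\ge\theta_l$. By (P3), $\beta_t(a_s)=0$ while $\beta_s(a_s)=Z$. The terms with $l>s$ add less than $2^{-s}$ to a rank. Therefore $r_t(c_t)<r_s(c_s)$. As ranks never decrease,
\[
\{c:r_t(c)\le r_t(c_t)\}\subseteq\{c:r_s(c)<r_s(c_s)\}.
\]
The left side has more than $\pos(t)$ elements, so $\pos(t)<\pos(s)$. A union bound over $s$ and $l$ proves the claim.
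\end{proof}

\subsubsection*{Counting the Steps}
Let $\mu_j$ be the expected number of steps of position $j$, and fix $j$. Call a step $s<t$ \emph{live} at time $t$ if $\pos(s)=j$ and no step strictly between $s$ and $t$ has position below $j$. Define
\[
\Phi_t=\sum_{c\in[K]}\max\{\den(A_s,x_t):\ s\text{ is live at time }t,\ c_s=c\}\ \in[0,K],
\]
where an empty maximum is $0$. For $s<t$ we have $x_t\subseteq P_s$, and so $A_s\cap x_t\subseteq D^{c_s}$. The term of color $c$ is therefore at most $\den(D^c,x_t)$.

Condition on $x_t$ and on all the $\theta_l$. This determines $\pos(t)$ and whether step $t$ is exceptional. If it is exceptional or $\pos(t)<j$, then $\Phi$ falls by at most $K$. Otherwise every live step $s$ stays live, and $\beta_t$ does not harm $A_s$ at $x_t$. The conditional mean of $\den(A_s,x_{t+1})$ is $\den(A_s,P_t)$, so each color's term falls by at most $\epsilon$ in expectation. If moreover $\pos(t)=j$, then step $t$ becomes live, and by~\eqref{eq:gain} the term of $c_t$ rises by at least $1/K-\xi_t$ in expectation. Altogether,
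\[
\E[\Phi_{t+1}-\Phi_t]\ge\frac{\Pr[\pos(t)=j]}K-K\Pr[\pos(t)<j]-K\epsilon-\E\xi_t-2K\Pr[t\text{ is exceptional}].
\]
Summed over $t$, the last three terms total at most
\[
J(K^2+K+3)\epsilon+2KJ^3(\epsilon+1/Z)=o(1).
\]
Since $\Phi_0=0$ and $\Phi_J\le K$, we obtain $\mu_j\le K^2\big(2+\sum_{j'<j}\mu_{j'}\big)$ for large $m$. Thus $2+\sum_{j'<j}\mu_{j'}$ grows by a factor of at most $K^2+1$ when $j$ increases by one. The walk has $J$ steps, so
\[
2+J=2+\sum_{j<K}\mu_j\le2(K^2+1)^K=J,
\]
a contradiction. \hfill$\qed$

\subsection{From Covering to Revenue}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\nu=\lfloor\sqrt{m_0}\rfloor$. Let $\cov(S)$ be the least cost of covering $S$ by protected sets, at cost $1$ each, and single goods, at cost $1/\nu$ each. Define
\[
h(S)=H_{\min\{|S|,\nu\}}/H_\nu,\qquad v_2(S)=\max\big\{h(S),\ \min\{\cov(S),K\}\big\}.
\]
This is a maximum of two monotone subadditive functions, so it is monotone and subadditive. By Theorem~\ref{thm:cover}, covering all goods costs at least $K$. Hence $SW(OPT)\ge K$.

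Fix any pricing. Buyer~1 pays at most $4\epsilon$. The bundle $S$ of buyer~2 is disjoint from that of buyer~1 and has $p(S)\le v_2(S)\le K$, so it is protected. Hence $\cov(S)\le\min\{1,|S|/\nu\}\le h(S)$, which means that $v_2(S)=h(S)$. For each $i\in S$,
\[
p_i\le v_2(S)-v_2(S\setminus\{i\})\le h(S)-h(S\setminus\{i\})\le\frac1{|S|H_\nu}.
\]
The revenue is therefore at most $4\epsilon+1/H_\nu=O(1/\log m)$.
\end{proof}

\section{Conclusion and Open Questions}
For XoS buyers, we have determined the first two terms of the worst-case gap between welfare and the revenue of static item prices, and an efficient algorithm attains them under all arrival orders. For subadditive buyers with unit supply, the gap is $\log m\cdot(\log\log\log m)^{1-o(1)}$, so the two classes differ asymptotically.

Two questions remain for subadditive buyers. The first is to close the factor of $\log\log\log\log m$ between Theorems~\ref{thm:sub} and~\ref{thm:lower}. The second is computational. Stock peeling has to find a bad arrival order whenever one exists, and we do not know whether a polylogarithmic guarantee for all $N!$ orders can be achieved in polynomial time.

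\appendix
\section{Proofs from Section~\ref{sec:model}}\label{app:model}
\subsubsection*{Proof of Claim~\ref{clm:harmonic}}
For $j=1,\dots,M$, let buyer $j$ arrive $j$th and value every nonempty set at $1/j$. Then $SW(OPT)=H_M$. Suppose that $j$ is the last buyer to pay a positive amount. The goods she buys cost at most $1/j$ and were available to all earlier buyers, so none of those buyers paid more than $1/j$. The revenue is at most $1$. \hfill$\qed$

\subsubsection*{Proof of Claim~\ref{clm:lp}}
Monotonicity and $F(\vec0)=0$ are immediate, and concavity follows by mixing feasible solutions. For (i), a feasible solution for $\vec z^{\,A}$ uses only subsets of $A$. Writing $v_j(S)=(v_j(S)-p(S))+p(S)$ and applying the two families of constraints gives the inequality. The equality is strong duality.

For (ii), take an optimal solution for $\vec z$. Replacing every $S$ by $S\cap A$, or every $S$ by $S\setminus A$, gives feasible solutions for $\vec z^{\,A}$ and $\vec z^{\,\overline A}$. By subadditivity their values sum to at least $F(\vec z)$. The last bound follows from $v_j(S)\le|S|v_{\max}$. \hfill$\qed$

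\section{Proofs from Section~\ref{sec:xos}}\label{app:xos}
\subsubsection*{Proof of Theorem~\ref{thm:xoslower}}
Let $L=\ln m$, $n=\lfloor m/L^2\rfloor$, $\ell=\lfloor m/4\rfloor$ and $w=(1+\sqrt{H_n-1})^2/(m+1)$. Then $nw=O(1/L)$ and $mw=L+2\sqrt L-O(\ln L)$. With $h(S)=H_{\min\{|S|,n\}}$, define
\[
v_1(S)=\sum_{s=1}^{\min\{|S|,\ell\}}\min\{w,1/s\},\qquad v_2(S)=\max\{h(S),\,w|S|\}.
\]
The functions $v_1$ and $h$ are submodular, so both valuations are XoS. Since $SW(OPT)\ge mw$, it suffices to find, for each pricing, an order with revenue at most $1+nw$.

Call a good \emph{cheap} if its price is at most $w$. Call a bundle \emph{large} if $w|S|>h(S)$. For large $m$, this forces $|S|>H_n/w\ge0.9m$. No buyer pays more for a good than its marginal value in her bundle, which gives three facts.
\begin{itemize}
\item Buyer~1 buys only cheap goods and pays at most $1$. She pays nothing if she takes more than $\ell$ goods.
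\item If buyer~2 buys a large bundle, all of its goods are cheap.
\item If buyer~2 buys a bundle that is not large, she pays at most $1$, and she pays nothing if it has more than $n$ goods. In particular, she pays at most $nw$ if all of its goods are cheap.
\end{itemize}
By symmetry, neither buyer takes a good while leaving a less expensive one.

\emph{Case I: fewer than $0.9m$ goods are cheap.} Let buyer~2 arrive first. Her bundle is not large. If buyer~1 then buys nothing, the revenue is at most $1$. Otherwise buyer~2 left a cheap good, so she bought only cheap goods, and the revenue is at most $1+nw$.

\emph{Case II: at least $0.9m$ goods are cheap.} Let buyer~1 arrive first, and suppose that she takes $s$ goods. If $s>\ell$, she pays nothing and no large bundle remains, so the revenue is at most $1$. If $s\le\ell$, at least $n$ cheap goods remain, so it suffices to show that the bundle of buyer~2 is not large. This is clear for $s=\ell$. For $s<\ell$, every remaining good costs at least $\min\{w,1/(s+1)\}$. By the AM--GM inequality, the utility of a large bundle is then at most
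\[
\max\Big\{0,\ (m-s)\Big(w-\frac1{s+1}\Big)\Big\}\le\big(\sqrt{(m+1)w}-1\big)^2=H_n-1 .
\]
Buying $n$ cheap goods gives her at least $H_n-nw$, which is larger. \hfill$\qed$

\subsubsection*{Proof of Theorem~\ref{thm:bicriteria}}
We first show that every outcome of $\mathrm{Blend}(z,z,2)$ has welfare at least $f(z)/3$. By complementary slackness, if $x_{j,S}>0$, then $S$ maximizes the utility of buyer $j$ at the prices $\vec y=\vec y(z)$. So for $i\in S$,
\[
a_{j,S}(i)\ge v_j(S)-v_j(S\setminus\{i\})\ge y_i .
\]
The supply constraint of good $i$ is tight whenever $y_i>0$, and hence $b_i\ge zy_i$. The prices $p_i=(b_i+y_i)/3$ therefore satisfy both $p_i\ge b_i/3$ and $b_i-zp_i\ge b_i/3$. By~\eqref{eq:surp}, if $T$ is the set of sold-out goods, then
\[
SW\ge\sum_{i\notin T}k_i(b_i-zp_i)+\sum_{i\in T}k_ip_i\ge f(z)/3 .
\]

Now let $z_s=s/M$. Let $s^*$ be the largest $s\in[M]$ with $C(z_s,z_s,2)\ge W/(12H_M)$, or $0$ if there is none. For $s^*<s<M$, \eqref{eq:tangent} and~\eqref{eq:slope} give
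\[
f(z_{s+1})-f(z_s)\le\frac W{4sH_M}+\frac W{2M}.
\]
So either $s^*=M$ or $f(z_{s^*+1})\ge W/4$.

If $s^*=0$, then $v_{\max}\ge f(z_1)\ge W/4$, and the uniform price $v_{\max}/2$ gives revenue and welfare at least $W/8$. Otherwise concavity gives $f(z_{s^*})\ge W/8$. In this case $\mathrm{Blend}(z_{s^*},z_{s^*},2)$ has welfare at least $W/24$, and by Claim~\ref{clm:blend} its revenue is at least $W/(12H_M)$. \hfill$\qed$

\end{document}
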